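# Mean field games with congestion, common noise and degenerate diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of weak solutions for monotone, time-dependent mean field games whose Hamiltonian depends locally on the density. The Hamiltonian may be non-separable and singular at vacuum, the diffusion may degenerate or vanish, and the players may share a common noise. Solutions are adapted to the given filtration. The result covers Lions' congestion model, for which it is new even in the deterministic first-order case. The proof uses monotone regularization and Minty's method. A symmetric two-point inequality allows us to apply Minty's argument pointwise, without strong compactness.

## 1. Introduction

On the torus $\mathbb T^d$, Lions' congestion model with a common Brownian noise $W$ is

$$
\begin{aligned}
du&=\Big[-(\nu+\beta)\Delta u+\frac{|Du|^\gamma}{\gamma(m+\mu)^\alpha}-f(x,m)-\sqrt{2\beta}\operatorname{div}Z\Big]dt+Z\cdot dW,\\
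dm&=\Big[(\nu+\beta)\Delta m+\operatorname{div}\frac{m|Du|^{\gamma-2}Du}{(m+\mu)^\alpha}\Big]dt-\sqrt{2\beta}\operatorname{div}(m\,dW),
\end{aligned}\tag{1}
$$

with $m(0)=m_0$ and $u(T)=g(x,m(T))$. Here $\nu,\beta,\mu\ge0$ and $\gamma>1$. Lions [19] observed that the system is monotone when $f$ and $g$ are nondecreasing in $m$ and

$$0\le\alpha\le 4(\gamma-1)/\gamma.\tag{2}$$

Existence faces three obstacles. If $\alpha>0$, the system is not the optimality condition of a control problem. If $\nu=0$, there is no parabolic compactness. If $\beta>0$, there is no compactness in the random parameter.

### Previous results

**Without common noise.**

- Achdou and Porretta [1] proved existence and uniqueness of weak solutions of (1) for $\nu>0$ and $\gamma\le2$. They assume (2) and exclude $(\gamma,\alpha,\mu)=(2,2,0)$.
- Cardaliaguet, Graber, Porretta and Tonon [4] treated degenerate diffusion for separable Hamiltonians with power growth, so $\alpha=0$. Unless the diffusion vanishes, they need a relation between the growth exponents.
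- Muñoz [20] obtained classical solutions of first-order systems, including congestion models, for smooth data and under a coercivity condition that prevents vacuum.
- Ferreira and Gomes [10] introduced monotone regularization and Minty's method for stationary games. Ferreira, Gomes and Tada [11] extended this to time-dependent games. For congestion, these papers produce solutions of a variational inequality. Ferreira, Gomes and Üçer [12] recovered the equations themselves for stationary congestion with exponent at most $1$.
- Gomes and Üçer [15] recently recovered the equations for time-dependent, first-order, non-separable games whose leading term in $Du$ does not depend on $(t,x,m)$. They list the extension to congestion as open.

**With common noise.** The theory in [3, 5, 6, 7] concerns nonlocal couplings. Djete [9] allows local dependence on the density, for uniformly elliptic diffusion and bounded drift and cost. His equilibria satisfy the consistency condition in law.

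### What is new

Theorem 1 overcomes the three obstacles together. For couplings that grow at infinity, at any rate, it gives existence and uniqueness for (1) for all $\nu,\beta,\mu\ge0$, all $\gamma>1$ and all $\alpha$ in the range (2). The only exception is the triple $(2,2,0)$ excluded in [1]. The dimension and the horizon are arbitrary, and $m_0$ may vanish.

The case $\nu=\beta=0$ answers the question about congestion in [15]. The case $\beta>0$ gives solutions adapted to the common noise. The theorem holds for general monotone Hamiltonians that are only measurable in $(\omega,t,x)$. When $\alpha=0$, it removes the exponent relation of [4] and, for bounded potentials, the condition on the leading term in [15].

### Method

Following [10], we solve a regularized monotone problem and pass to a weak limit. We then show that the limit satisfies Minty's inequality at almost every point.

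The difficulty is that the density and the value function do not lie in dual spaces, so neither equation can be tested against the other unknown. After mollification, the cross terms are not individually controlled. Their *symmetrization* is controlled from above (Lemma 4), and this suffices.

The convex hulls used below are inspired by Fitzpatrick's representation of monotone operators [13] and by self-dual variational principles [14]. The symmetrization is a doubling of variables in the spirit of Kruzhkov. The solution concept, and the use of $\max(u_1,u_2)$ in the uniqueness proof, come from [4]; see also [1].

## 2. Setting and main theorem

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ be any filtered probability space satisfying the usual conditions. Put

$$Q=\Omega\times(0,T)\times\mathbb T^d,\qquad \Sigma=\Omega\times\mathbb T^d,$$

with the product measures. Functions on $Q$ are measurable for the product of the progressive and Borel $\sigma$-fields. Functions on $\Sigma$ are $\mathcal F_T\otimes$Borel measurable. We write $z=(\omega,t,x)\in Q$ and $\sigma\in\Sigma$, and often omit these arguments. We study

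$$
\begin{aligned}
du&=[-A:D^2u+H(z,Du,m)]\,dt+dM,& u(T)&=g(\sigma,m(T)),\\
\partial_tm&=\operatorname{div}\operatorname{div}(Am)+\operatorname{div}(mH_p(z,Du,m)),& m(0)&=m_0,
\end{aligned}\tag{3}
$$

where $M$ is a martingale. As in [3, 5, 6], system (1) is understood through the substitution $x\mapsto x+\sqrt{2\beta}\,W_t$. This turns it into (3) with $A=\nu I$ and randomly translated $f$ and $g$.

### Assumptions

Fix $\gamma>1$, $\mu\ge0$ and $0\le\alpha\le\gamma$, with $\alpha<\gamma$ if $\mu=0$. Fix continuous nondecreasing functions $F,G:[0,\infty)\to[1,\infty)$. Set

$$K(p,m)=\frac{|p|^\gamma}{(m+\mu)^\alpha},\qquad \gamma'=\frac\gamma{\gamma-1}.$$

The letters $c,C$ denote positive deterministic constants.

**(A1)** $m_0$ is a continuous probability density. The matrix field $A$ on $Q$ is symmetric, nonnegative, bounded and uniformly Lipschitz in $x$.

**(A2)** $H$ is measurable in $z$, and $H,H_p$ are continuous in $(p,m)\in\mathbb R^d\times(0,\infty)$. For every $z$,

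$$
\big(H(p_2,m_2)-H(p_1,m_1)\big)(m_1-m_2)+\big(m_1H_p(p_1,m_1)-m_2H_p(p_2,m_2)\big)\cdot(p_1-p_2)\ge0.\tag{4}
$$

**(A3)** $cK(p,m)-CF(m)\le H(z,p,m)\le CK(p,m)-cF(m)+C$.

**(A4)** $g$ is measurable in $\sigma$, continuous and nondecreasing in $m\ge0$, and $cG(m)-C\le g(\sigma,m)\le CG(m)$.

**(A5)** One of the following holds:

- (i) $F$ and $G$ are unbounded;
- (ii) $F$ is unbounded, and $g$ is independent of $m$ and continuous in $x$;
- (iii) $A\ge cI$ and $\gamma\le2$.

**(A6)** Either $A$ is independent of $x$, in which case we set $\kappa=0$, or $m^{\alpha/(\gamma-1)}\le CF(m)$, in which case we set $\kappa=1$.

By (4), $H$ is convex in $p$ and nonincreasing in $m$. At $m=0$ we set

$$H(z,p,0)=\lim_{m\downarrow0}H(z,p,m)\in(-\infty,\infty],\qquad mH_p=0,\qquad m(p\cdot H_p-H)=0.$$

### Weak solutions

A **flow** is a pair $(m,j)\in L^1(Q)\times L^1(Q)^d$ with $m\ge0$ such that, almost surely,

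$$\partial_tm=\operatorname{div}\operatorname{div}(Am)+\operatorname{div}j,\qquad m(0)=m_0,$$

in distributions. Then $t\mapsto m(t)$ has an adapted, weakly continuous version with values in the probability measures. This defines $m(T)$.

Let $\mathcal T$ be the set of adapted fields $\varphi\ge0$ that are Lipschitz in $(t,x)$, uniformly in $\omega$, and have deterministic $\varphi(0,\cdot)$.

A **subsolution with data** $(a,b)\in L^1(Q)\times L^1(\Sigma)$ is a pair $(u,u_0)$, where $u,Du\in L^1(Q)$ and $u_0$ is a finite signed measure on $\mathbb T^d$, such that

$$
\int\varphi(0)\,du_0+\int_Q\big[u\,\partial_t\varphi+Du\cdot\operatorname{div}(A\varphi)\big]\le\int_Qa\varphi+\int_\Sigma b\,\varphi(T)\qquad\forall\varphi\in\mathcal T.\tag{5}
$$

The martingale does not appear because the test fields are adapted.

**Definition.** A pair $(u,m)$ is a **weak solution** of (3) if the following hold, with $H$ and $H_p$ evaluated at $(z,Du,m)$.

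1. $(m,mH_p)$ is a flow. Unless (A5)(ii) holds, $m(T)$ has a density.
2. For some $u_0$, the pair $(u,u_0)$ is a subsolution with the integrable data $a=-H$ and $b=g(m(T))$.
3. The energy identity holds:
$$\int m_0\,du_0=\int_Qm\,(Du\cdot H_p-H)+\mathbb E\int b\,dm(T).\tag{6}$$

This is the adapted version of the definitions used in [4] and, for singular congestion, in [1]. Remark 7 shows that the Hamilton–Jacobi inequality is saturated on $\{m>0\}$. It also shows that one may take $u_0=\mathbb Eu(0^+)$ when $u$ is bounded below.

**Theorem 1.** *Assume (A1)–(A6).*

**(a) Existence.** *There is a weak solution with $u$ bounded below.*

**(b) Uniqueness.** *Suppose (4) is strict whenever $m_1\ne m_2$. Then $m$ and $mH_p$ are unique, and $u$ is unique a.e. on $\{m>0\}$. If also $\mu=0<\alpha$, then $u$ is unique a.e. in $Q$.*

**(c) Equilibrium.** *Let $(u,m)$ be a weak solution, and let $L(z,v,m)=\sup_p\,(p\cdot v-H(z,p,m))$. Then $(m,mH_p)$ minimizes*

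$$\int_Qm'L(z,v',m)+\mathbb E\int g(m(T))\,dm'(T)$$

*among the flows $(m',m'v')$ that satisfy, for some $C$,*

$$m'\le C(1+m),\qquad |m'v'|\le C(1+|mH_p|),\qquad m'(T)\le C(dx+m(T)).$$

**(d) Vanishing viscosity.** *Assume the strictness in (b), and (A5)(i) or (ii). As $\nu\downarrow0$, the density for $A+\nu I$ converges weakly in $L^1(Q)$ to the density for $A$.*

**Application to (1).** Let $f$ be Borel, and continuous and strictly increasing in $m\ge0$, with $cF-C\le f\le CF$. Then $H=K/\gamma-f$ satisfies (A3).

To check (4), differentiate along a segment in direction $(\xi,s)$ in the $(p,m)$ variables. Put $r=m+\mu$ and $\xi_\parallel=\xi\cdot p/|p|$. The term $K/\gamma$ contributes at least

$$
\frac{\alpha|p|^\gamma}{\gamma r^{\alpha+1}}s^2-\frac{\alpha m|p|^{\gamma-1}}{r^{\alpha+1}}s\,\xi_\parallel+\frac{(\gamma-1)m|p|^{\gamma-2}}{r^\alpha}\xi_\parallel^2 .
$$

This form is nonnegative when $\alpha m/r\le4(\gamma-1)/\gamma$, hence under (2). The term $f$ makes (4) strict for $m_1\neq m_2$. Finally, $4(\gamma-1)/\gamma\le\gamma$, with equality only for $\gamma=2$.

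Thus, given $m_0$ as in (A1) and assumptions (A4)–(A5), Theorem 1 applies to (1) in the whole range (2), except for $(\gamma,\alpha,\mu)=(2,2,0)$.

**Normalization.** Adding constants to $H$ and $g$ changes $u$ by an affine function of $t$. We therefore assume from now on that

$$cK-CF\le H\le CK-cF,\qquad cG\le g\le CG.\tag{7}$$

## 3. Pointwise lemmas

Let $\mathcal G_z$ be the set of pairs

$$X=(m,j)=(m,\,mH_p(z,p,m)),\qquad Y=(a,p)=(-H(z,p,m),\,p),$$

where $m\ge0$ and $H(z,p,m)<\infty$. Then $X\cdot Y=m(p\cdot H_p-H)$, and (4) reads

$$(X_1-X_2)\cdot(Y_1-Y_2)\ge0.$$

Write $w=(m+\mu)^{\alpha/\gamma}$ and $R=K(p,m)+F(m)$. Our restrictions on $\alpha$ give $m/w\to0$ as $m\downarrow0$.

**Lemma 2.** *At points of $\mathcal G_z$ with $m>0$, and for every $\delta>0$,*

$$
|p|\le wR^{1/\gamma},\qquad |j|\le C\frac mwR^{1/\gamma'},\qquad X\cdot Y\ge c\,mR,\qquad \kappa|p|\le\delta K+C_\delta F(m).
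$$

*Every point of $\mathcal G_z$ with $m=0$ is a limit of points with $m>0$.*

*Proof.* Let $\hat p=p/w$, so that $K=|\hat p|^\gamma$. This gives the first bound.

The function $h(\xi)=H(z,w\xi,m)$ is convex, and $|h|\le CR$ on the ball of radius $2R^{1/\gamma}$. Hence $\hat v=Dh(\hat p)=wH_p$ satisfies $|\hat v|\le CR^{1/\gamma'}$. This is the second bound.

By the upper bound on $H$ in (7),

$$p\cdot H_p-H=h^*(\hat v)\ge c\,(|\hat v|^{\gamma'}+F).$$

In particular $cK-CF\le h(\hat p)\le\hat p\cdot\hat v$. Young's inequality gives $K\le C(|\hat v|^{\gamma'}+F)$, and the third bound follows.

If $\kappa=1$, then $w^{\gamma'}\le CF$. The fourth bound is then Young's inequality applied to $|p|=wK^{1/\gamma}$.

Finally, if $H(z,p,0)<\infty$, then (7) shows that $R$ stays bounded as $m\downarrow0$ with $p$ fixed. So $j\to0$. ∎

In particular, all of $\mathcal G_z$ is monotone. Define the closed convex hulls

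$$
\mathcal C_z=\overline{\operatorname{conv}}\{(X,Y,X\cdot Y):(X,Y)\in\mathcal G_z\},\qquad
\mathcal C^T_\sigma=\overline{\operatorname{conv}}\{(m,g(\sigma,m),mg(\sigma,m)):m\ge0\}.
$$

**Lemma 3 (pointwise Minty argument).** *If $(X,Y,e)\in\mathcal C_z$, then $e\ge X\cdot Y$. If $e=X\cdot Y$, then $j=mH_p(z,p,m)$ and $a\le-H(z,p,m)$, and the last inequality is an equality when $m>0$.*

*Likewise, if $(m,b,e)\in\mathcal C^T_\sigma$, then $e\ge mb$, and equality implies $b=g(\sigma,m)$.*

*Proof.* For a finite convex combination of generators with weights $\lambda_i$,

$$e-X\cdot Y=\tfrac12\sum_{i,k}\lambda_i\lambda_k(X_i-X_k)\cdot(Y_i-Y_k)\ge0.\tag{8}$$

The inequality passes to the closure.

For $(X',Y')\in\mathcal G_z$, the affine function $e-X\cdot Y'-X'\cdot Y+X'\cdot Y'$ is nonnegative on the generators, hence on $\mathcal C_z$. So $e=X\cdot Y$ implies, for all $p'$ and all $m'>0$,

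$$(m-m')\big(a+H(p',m')\big)+\big(j-m'H_p(p',m')\big)\cdot(p-p')\ge0.\tag{9}$$

Suppose $m>0$. Take $(m',p')=(m,p)-s(\eta,\xi)$, divide by $s$, and let $s\downarrow0$. Since $(\eta,\xi)$ is arbitrary, $a=-H$ and $j=mH_p$.

Suppose $m=0$. The choice $p'=p$ gives $H(p,m')\le-a$. Thus $H(p,0)\le -a$, and $K(p,m')$ is bounded as $m'\downarrow0$.

Next take $p'=p+w'\xi$, where $w'=(m'+\mu)^{\alpha/\gamma}$ and $|\xi|=1$. Then $K(p',m')$ stays bounded. By (7) and Lemma 2, so do $H(p',m')$ and $w'H_p(p',m')$. Now (9) gives $j\cdot\xi\le O(m'/w')$, which tends to $0$. Hence $j=0$.

For $\mathcal C_\sigma^T$, the same argument gives $e\ge mb$. In the case of equality it gives $b=g(m)$ if $m>0$, and $b\le g(0)$ if $m=0$. The reverse inequality $b\ge g(0)$ holds on all of $\mathcal C^T_\sigma$. ∎

The next lemma compares two arbitrary points of $Q$. It uses no regularity of $H$ in $z$.

**Lemma 4 (two-point inequality).** *For every $N\ge 1$ there is $C_N$ such that, for all $z_1,z_2$ and all $(X_i,Y_i,e_i)\in\mathcal C_{z_i}$,*

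$$
\mathcal D_N:=m_1a_2+m_2a_1+N(|j_1|+\kappa m_1)|p_2|+N(|j_2|+\kappa m_2)|p_1|\le C_N(e_1+e_2).
$$

*Also, $m_1b_2\le C(e_1+e_2)$ whenever $(m_i,b_i,e_i)\in\mathcal C^T_{\sigma_i}$.*

*Proof.* The function $\mathcal D_N-C_N(e_1+e_2)$ is continuous, and it is convex in each triple separately. It is therefore enough to consider generators with $m_1,m_2>0$.

Put $E=e_1+e_2$ and $S=m_1K_2+m_2K_1$. Since $F$ is nondecreasing, Lemma 2 gives

$$m_iF(m_k)\le m_1F(m_1)+m_2F(m_2)\le CE.\tag{10}$$

Together with (7), this yields

$$m_1a_2+m_2a_1\le-cS+CE.\tag{11}$$

Since $\alpha\le\gamma$, we have $w_2/w_1\le\max(1,m_2/m_1)$. Lemma 2 then gives

$$|j_1||p_2|\le C\max(m_1,m_2)\,R_1^{1/\gamma'}R_2^{1/\gamma}.$$

Apply Young's inequality, placing the large constant on the $R_i$ whose index attains the maximum. Using $m_iR_i\le Ce_i$ and (10), we obtain

$$|j_1||p_2|\le\delta(m_1R_2+m_2R_1)+C_\delta E\le\delta S+C'_\delta E.$$

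Lemma 2 and (10) also give $\kappa m_1|p_2|\le\delta S+C_\delta E$. The same bounds hold with the indices exchanged. For $\delta=c/(4N)$, the terms containing $S$ are absorbed by (11).

The terminal inequality follows in the same way from the analogue of (10) for $G$. ∎

When $m_2>m_1$, the term $|j_1||p_2|$ is absorbed by $m_2a_1$, which belongs to the *opposite* cross term. This is why the next proof symmetrizes.

## 4. The duality inequality

Let $\rho(y)=c_d(1+|y|^2)^{-d-1}$, normalized to have integral one on $\mathbb R^d$. This kernel is even, and $|y||D\rho(y)|\le C\rho(y)$. For periodic $f$, put

$$f_\varepsilon(x)=\int_{\mathbb R^d} f(x-\varepsilon y)\rho(y)\,dy.$$

This is convolution with a smooth kernel on $\mathbb T^d$, so it also applies to measures.

**Proposition 5.** *Let $X=(m,j)$ be a flow and $(u,u_0)$ a subsolution with data $(a,b)$. Put $p=Du$ and $Y=(a,p)$. Assume:*

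- **(D)** *For each $N$ there is a nonnegative $\Theta\in L^1(Q)$ such that $\mathcal D_N\le\Theta(z_1)+\Theta(z_2)$ for all $z_1,z_2$ outside a null set. Here $\mathcal D_N$ is formed from the values of $(X,Y)$ at $z_1$ and $z_2$.*
- **(D$_T$)** *Either $b$ is bounded and continuous in $x$, or $m(T)$ has a density $m_T$ and, for some $\Theta_T\in L^1(\Sigma)$, we have $m_T(\sigma_1)b(\sigma_2)\le\Theta_T(\sigma_1)+\Theta_T(\sigma_2)$ for all $\sigma_1,\sigma_2$ outside a null set.*

*Then $(X\cdot Y)^+\in L^1(Q)$, and every Lipschitz function $\theta:[0,T]\to[0,\infty)$ satisfies*

$$
\theta(0)\int m_0\,du_0+\limsup_{\varepsilon\to0}\int_Q\theta'u\,m_\varepsilon\le\int_Q\theta\,X\cdot Y+\theta(T)\,\mathbb E\int b\,dm(T).\tag{12}
$$

*If $\theta(0)=0$, it is enough that (5) holds for test fields with $\varphi(0)=0$.*

*Proof.* Taking $z_1=z_2$ in (D) gives $X\cdot Y\le\Theta$.

**Step 1: testing with $\theta m_\varepsilon$.** Since $m(t)$ has mass one, $m_\varepsilon$, $(Am)_\varepsilon$ and their space derivatives have deterministic bounds. Integrating (D) in $x_1$ and $x_2$ gives

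$$
\|j(s)\|_{L^1}\|p(t)\|_{L^1}\le\Gamma(s)+\Gamma(t),\qquad\Gamma=\int(\Theta+|a|)\,dx\in L^1(\Omega\times(0,T)).\tag{13}
$$

Set $m(s)=m_0$ for $s<0$, and let $m^h_\varepsilon(t)=h^{-1}\int_{t-h}^tm_\varepsilon(s)\,ds$. Then $\theta m_\varepsilon^h\in\mathcal T$, and

$$
\int u\,\partial_tm^h_\varepsilon\,dx=-\frac1h\int_{(t-h)^+}^t\int p(t)\cdot\big[\operatorname{div}(Am)_\varepsilon+j_\varepsilon\big](s)\,dx\,ds .
$$

As $h\to0$, the right side converges for a.e. $(\omega,t)$, by Lebesgue differentiation. By (13), its absolute value is at most

$$C_\varepsilon\Big(\|p(t)\|_{L^1}+\Gamma(t)+\frac1h\int_{(t-h)^+}^t\Gamma(s)\,ds\Big).$$

This bound converges in $L^1(\Omega\times(0,T))$, so the right side does too. The other terms of (5) converge by dominated convergence. We obtain

$$
\theta(0)\int(m_0)_\varepsilon\,du_0+\int_Q\theta'u\,m_\varepsilon\le I_\varepsilon+\theta(T)\int_\Sigma b\,m_\varepsilon(T),\tag{14}
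$$

where

$$I_\varepsilon=\int_Q\theta\Big[a\,m_\varepsilon+p\cdot j_\varepsilon+p\cdot\operatorname{div}\big((Am)_\varepsilon-Am_\varepsilon\big)\Big].$$

**Step 2: doubling the variables.** Give $Q\times\mathbb R^d$ the finite measure $d\pi=dz\,\rho(y)dy$. Write $z'=(\omega,t,x-\varepsilon y)$, and set

$$
B_\varepsilon(z,y)=\frac{A(z')-A(z)}{\varepsilon}\,\frac{D\rho(y)}{\rho(y)}-\operatorname{div}A(z),
$$

$$
\Psi_\varepsilon(z,y)=a(z)m(z')+p(z)\cdot j(z')+m(z')\,p(z)\cdot B_\varepsilon(z,y).
$$

By (A1) and the choice of $\rho$, there is $N\ge1$, independent of $\varepsilon$, such that $|B_\varepsilon|\le N\kappa$. Using (13), we see that $\Psi_\varepsilon\in L^1(\pi)$ and $I_\varepsilon=\int\theta\Psi_\varepsilon\,d\pi$.

By Rademacher's theorem, $B_\varepsilon$ converges a.e. to

$$B_0=-\big((y\cdot D_x)A\big)\frac{D\rho}{\rho}-\operatorname{div}A .$$

Since $\int y_k\,\partial_l\rho\,dy=-\delta_{kl}$, we have $\int B_0\,\rho\,dy=0$. Translations are continuous in $L^1$, so

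$$\Psi_\varepsilon\to\Psi_0:=X\cdot Y+m\,p\cdot B_0\qquad\text{in $\pi$-measure.}$$

**Step 3: symmetrization.** The map $\tau_\varepsilon(z,y)=(z',-y)$ preserves $\pi$ and exchanges $z$ and $z'$. Hence $(\Psi_\varepsilon-\Psi_0)\circ\tau_\varepsilon\to0$ in measure. By continuity of translations, $\Psi_0\circ\tau_\varepsilon\to\Psi_0\circ\tau_0$ in measure.

By (D),

$$\Theta(z)+\Theta(z')-\Psi_\varepsilon-\Psi_\varepsilon\circ\tau_\varepsilon\ge0.$$

Multiply by $\theta$ and apply Fatou's lemma. In the limit, integrate first in $y$, which removes $B_0$. This gives

$$\liminf_{\varepsilon\to0}\Big(2\int_Q\theta\Theta-2I_\varepsilon\Big)\ge2\int_Q\theta\,(\Theta-X\cdot Y).$$

Therefore $\limsup I_\varepsilon\le\int_Q\theta\,X\cdot Y$.

It remains to treat the boundary terms of (14). We have $(m_0)_\varepsilon\to m_0$ uniformly. Also,

$$\limsup_{\varepsilon\to0}\int_\Sigma b\,m_\varepsilon(T)\le\mathbb E\int b\,dm(T).$$

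In the first case of (D$_T$), this follows from bounded convergence. In the second, it follows from Fatou's lemma applied to $\Theta_T+(\Theta_T)_\varepsilon-b\,(m_T)_\varepsilon\ge0$. ∎

A **relaxed state** consists of a flow $X$, a subsolution $(u,u_0)$ with data $(a,b)$, a function $e\in L^1(Q)$ and a number $E_T$, subject to the following conditions, where $Y=(a,Du)$.

- $(X,Y,e)(z)\in\mathcal C_z$ for a.e. $z$.
- Under (A5)(ii), $b=g$ and $E_T=\mathbb E\int g\,dm(T)$.
- Otherwise, $m(T)$ has a density $m_T$, and $E_T=\int_\Sigma e_T$ for some $e_T\in L^1(\Sigma)$ with $(m_T,b,e_T)\in\mathcal C_\sigma^T$ a.e.

Weak solutions, with $e=X\cdot Y$, are relaxed states. So are their convex combinations. By Lemma 4, Proposition 5 applies to every relaxed state.

**Proposition 6.** *If a relaxed state satisfies $\int_Qe+E_T\le\int m_0\,du_0$, then $e=X\cdot Y$ a.e., and $(u,m)$ is a weak solution.*

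*Proof.* By (12) with $\theta=1$, and then Lemma 3,

$$\int m_0\,du_0\le\int_QX\cdot Y+\mathbb E\int b\,dm(T)\le\int_Qe+E_T\le\int m_0\,du_0 .$$

So equality holds throughout, and the equality cases of Lemma 3 apply a.e. Thus $j=mH_p$, $b=g(m(T))$, and $a\le-H$ with equality on $\{m>0\}$. This gives (6).

By Lemma 2, $F(m)\le F(1)+Ce$. Hence $a\le-H\le CF(m)$ shows that $H\in L^1(Q)$. Replacing $a$ by $-H$ preserves (5). ∎

**Remark 7.** Let $(u,m)$ be a weak solution.

*Saturation.* Suppose (5) still holds with $a=-H-\lambda$, where $0\le\lambda\in L^1(Q)$. Condition (D) persists, so (12) and (6) give $\int_Qm\lambda\le0$. Thus $\lambda=0$ a.e. on $\{m>0\}$.

*Initial trace.* Suppose $u$ is bounded below. For smooth $\xi\ge0$, (5) shows that $t\mapsto\mathbb E\int u(t)\xi$ is the sum of a nondecreasing and an absolutely continuous function. So $\mathbb Eu(t)$ has an essential weak limit $u_+$ as $t\downarrow0$, which is a finite measure.

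Testing with $(1-t/h)^+\xi$ gives $u_0\le u_+$. Testing with $\min(1,t/h)\varphi$ shows that $(u,u_+)$ is a subsolution. Then (12) and (6) give $\int m_0\,du_+\le\int m_0\,du_0$. So (6) also holds with $u_+$.

## 5. Existence

### Step 1: a monotone variational inequality

For large $n$, put

$$
A_n=A+\tfrac1nI,\qquad m_0^n=(1-\tfrac1n)m_0+\tfrac1n,\qquad H_n=H+\tfrac1n\sqrt{1+|p|^2}.
$$

Adding a convex function of $p$ preserves (4). So $H_n$ satisfies (4), and it is strictly convex and superlinear in $p$.

For a field $v$ on $Q$ with $|v|\le n$, let $m^v$ solve, for each $\omega$,

$$\partial_tm=\operatorname{div}\big(A_nDm+m(v+\operatorname{div}A)\big),\qquad m(0)=m_0^n.$$

We use standard facts about uniformly parabolic equations in divergence form with bounded measurable coefficients [18, Ch. III]. They have unique solutions in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. The solutions depend continuously on the data and coefficients, and they satisfy the weak maximum principle. In particular, $m^v$ is adapted.

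By Aronson [2], the fundamental solution has two-sided Gaussian bounds that depend only on $d$, $T$, the ellipticity and the bounds on the coefficients. Hence $0<c_n\le m^v\le C_n$, uniformly in $\omega$ and $v$.

Consider

$$\mathcal S=\{(m^v,\,m^vv,\,m^v(T)):|v|\le n\}\subset L^2(Q)\times L^2(Q)^d\times L^2(\Sigma).$$

This set is nonempty and bounded. In the variables $(m,J)=(m,mv)$, it is defined by a linear equation and the constraint $|J|\le nm$. So it is convex, and it is closed by the energy estimate for that equation.

For $(m,mv,m_T)\in\mathcal S$, let $p$ be the unique solution of $D_pH_n(z,p,m)=v$. As the unique maximizer of $p\cdot v-H_n$, it is measurable in $z$ and continuous in $(v,m)$. By (7), it is bounded by a constant depending on $n$. Define

$$\mathcal M(m,mv,m_T)=\big(-H_n(p,m),\ p,\ g(m_T)\big).$$

This map is continuous on $\mathcal S$ by bounded convergence. It is monotone by (4) and (A4).

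A continuous monotone map on a nonempty, closed, bounded, convex subset of a Hilbert space admits a solution of the associated variational inequality [16, Ch. III]. So there is $\zeta=(m,mv,m_T)\in\mathcal S$ with

$$\langle\mathcal M\zeta,\zeta'-\zeta\rangle\ge0\qquad\forall\zeta'\in\mathcal S.\tag{15}$$

### Step 2: the value function

For this solution, put $b=g(m_T)\ge0$ and $\ell=p\cdot v-H_n(p,m)$. Then $\ell\ge-H_n(0,m)\ge0$ for large $n$. For each $\omega$, solve

$$-\partial_t\tilde u-A_n:D^2\tilde u+v\cdot D\tilde u=\ell,\qquad\tilde u(T)=b,$$

where $A_n:D^2\tilde u$ means $\operatorname{div}(A_nD\tilde u)-\operatorname{div}A\cdot D\tilde u$. The maximum principle gives $\tilde u\ge0$.

The field $\tilde u$ need not be adapted. Let $u$ be its orthogonal projection onto $L^2(Q)$, that is, its conditional expectation given the $\sigma$-field of $Q$. This projection preserves positivity and commutes with $D$. In integrals against progressive fields, we may therefore replace $\tilde u,D\tilde u$ by $u,Du$. Put $u_0=\mathbb E\tilde u(0)\ge0$ and $q=Du-p$.

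Testing the equation for $\tilde u$ with $m'=m^{v'}$ gives

$$\int m_0^nu_0=\int_Qm'\big[\ell+(v'-v)\cdot Du\big]+\int_\Sigma b\,m'(T).\tag{16}$$

On the other hand,

$$\langle\mathcal M\zeta,\zeta'\rangle=\int_Qm'\big[\ell+(v'-v)\cdot p\big]+\int_\Sigma b\,m'(T).$$

Thus (15) says that $\int_Qm'(v'-v)\cdot q\le0$ for every admissible $v'$.

Choose $v'=nq/|q|$, with $v'=0$ where $q=0$. The integrand becomes $m'(n|q|-v\cdot q)$, which is nonnegative. Since $m'>0$, we conclude that $v\cdot q=n|q|$ a.e.

Now set $a=-H(p,m)$, $j=mH_p(p,m)$ and $e=ma+j\cdot p$. Then

$$\ell-v\cdot Du\le a-n|q|,\qquad |mv-j|\le\frac mn,\qquad m\ell\ge e-\frac mn.$$

Test the equation for $\tilde u$ with $\varphi\in\mathcal T$, and use (16) with $v'=v$. Restoring the index $n$, we have shown:

- **(P1)** $(X_n,Y_n)=((m_n,j_n),(a_n,p_n))\in\mathcal G_z$ a.e. The pair $(m_n,j_n)$ solves the flow equation for $A_n$ and $m_0^n$, up to a flux error of size at most $m_n/n$.
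- **(P2)** $u_n\ge0$, $u_{0,n}\ge0$ and $Du_n=p_n+q_n$. Inequality (5) holds with $A_n$ and the data $(a_n-n|q_n|,\,b_n)$.
- **(P3)** $\int_Qe_n+\int_\Sigma b_nm_n(T)\le\int m_0^nu_{0,n}+T/n$.

### Step 3: uniform estimates

Take $\varphi=1$ in (P2). By (7) and the last bound of Lemma 2, for large $n$,

$$\int u_{0,n}+c\int_QK_n+\frac n2\int_Q|q_n|\le C\int_QF(m_n)+\int_\Sigma b_n.\tag{17}$$

For every $\Lambda>0$,

$$F(m_n)\le F(\Lambda)+\frac{Ce_n}\Lambda,\qquad b_n\le CG(\Lambda)+\frac{b_nm_n(T)}\Lambda.\tag{18}$$

The right side of (P3) is at most $\|m_0\|_\infty\int u_{0,n}+T$. Insert (17) and (18), and choose $\Lambda$ large to absorb the energy terms. With Lemma 2, this gives

$$\int_Q\big[e_n+(1+m_n)R_n+n|q_n|\big]+\int_\Sigma(1+m_n(T))\,b_n+\int u_{0,n}\le C.\tag{19}$$

In particular, $a_n$ is bounded in $L^1$, and $q_n\to0$ in $L^1$. We next prove uniform integrability of the remaining quantities.

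*Costs.* By (18) and (19), $F(m_n)$ and $b_n$ are uniformly integrable.

*Densities.* If $F$ is unbounded, (19) makes $m_n$ uniformly integrable. If $G$ is unbounded, the same holds for $m_n(T)$.

Under (A5)(iii), we argue differently. Lemma 2 always gives

$$|j_n|\le C(1+m_n)R_n^{1/\gamma'},\qquad|p_n|\le C(1+m_n)R_n^{1/\gamma}.\tag{20}$$

Test the equation for $m_n$ with $\log(1+m_n)$. Ellipticity, (20) and $\gamma'\ge2$ yield

$$
\sup_{t\le T}\mathbb E\int(1+m_n)\log(1+m_n)\,dx\le C+C\int_Q\frac{m_n^2|v_n+\operatorname{div}A|^2}{1+m_n}\le C+C\int_Q(1+m_n)R_n\le C.
$$

So $m_n$ is uniformly integrable in all cases, and so is $m_n(T)$ in cases (i) and (iii).

*Fluxes and gradients.* By (19), (20) and Hölder's inequality, every measurable $E\subset Q$ satisfies

$$\int_E|j_n|\le C\Big(\int_E(1+m_n)\Big)^{1/\gamma},\qquad\int_E|p_n|\le C\Big(\int_E(1+m_n)\Big)^{1/\gamma'}.$$

Hence $j_n$, $p_n$ and $Du_n$ are uniformly integrable.

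*Spatial means.* Let $\langle u_n\rangle=\int u_n\,dx\ge0$. For a progressive set $E\subset\Omega\times(0,T)$, take $\varphi(t)=\int_0^t1_E\,ds$ in (P2). This gives

$$\int_E\langle u_n\rangle\le\int_EV_n,\qquad V_n(\omega)=\int b_n\,dx+C\int_0^T\!\!\int\big(F(m_n)+|Du_n|\big)\,dx\,dt .$$

The $V_n$ are uniformly integrable, hence so are the $\langle u_n\rangle$.

### Step 4: passage to the limit

By the Dunford–Pettis theorem, along a subsequence

$$m_n,\quad j_n,\quad p_n,\quad\langle u_n\rangle,\quad F(m_n),\quad b_n$$

converge weakly in $L^1$. In cases (i) and (iii), so does $m_n(T)$. We may also assume that $u_{0,n}$ converges weakly to a measure $u_0\ge0$.

By Mazur's lemma, convex combinations of the tails of these sequences, formed with common weights, converge in $L^1$ and a.e.

The corresponding combinations of $a_n$, $e_n$ and $b_nm_n(T)$ are bounded in $L^1$. Komlós' theorem [17] states that an $L^1$-bounded sequence has a subsequence such that the Cesàro means of every further subsequence converge a.e. to the same integrable function. We apply it to these three sequences.

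We obtain convex combinations, denoted by bars, whose weights escape to $n=\infty$ and for which

- $(\bar m,\bar j,\bar p,\bar b)\to(m,j,p,b)$ in $L^1$ and a.e., and $\overline{F(m_n)}$ and $\langle\bar u\rangle$ converge in the same sense;
- $\bar m(T)\to m_T$ in $L^1$ and a.e., in cases (i) and (iii);
- $(\bar a,\bar e,\overline{b_nm_n(T)})\to(a,e,e_T)$ a.e., with integrable limits.

Since $q_n\to0$, Poincaré's inequality shows that $\bar u$ converges in $L^1$ to some $u\ge0$, with $D\bar u\to Du=p$ in $L^1$.

We check that the limit is a relaxed state. The errors in (P1) vanish, so $(m,j)$ is a flow. The flow equation also shows that, along a subsequence, $\bar m(T)\to m(T)$ weakly, almost surely. In cases (i) and (iii), this identifies $m(T)=m_T\,dx$. In case (ii), it gives $\mathbb E\int g\,d\bar m(T)\to\mathbb E\int g\,dm(T)$.

The sets $\mathcal C_z$ and $\mathcal C^T_\sigma$ are closed and convex, so they contain the corresponding pointwise limits.

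Since $\bar a\le C\,\overline{F(m_n)}$ and the right side converges in $L^1$, Fatou's lemma gives

$$\limsup\int_Q\bar a\varphi\le\int_Qa\varphi\qquad\text{for }\varphi\in\mathcal T.$$

Also $n^{-1}\int_QDu_n\cdot D\varphi\to0$. So (P2) yields (5).

Finally, Fatou's lemma in (P3) gives $\int_Qe+E_T\le\int m_0\,du_0$. By Proposition 6, $(u,m)$ is a weak solution. This proves Theorem 1(a). ∎

## 6. Uniqueness

Let $(u_1,m_1)$ and $(u_2,m_2)$ be weak solutions, with associated fields $(X_i,Y_i)\in\mathcal G_z$.

### The density and the flux

The average of the two solutions is a relaxed state satisfying the hypothesis of Proposition 6. By that proposition and (8),

$$(X_1-X_2)\cdot(Y_1-Y_2)=0\quad\text{a.e.}\tag{21}$$

Assume that (4) is strict for distinct positive densities. It is then also strict when $m_2=0<m_1$. Indeed, let $(p^s,m^s)$, $0\le s\le1$, be the segment from $(p_2,m_2)$ to $(p_1,m_1)$, and put

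$$k(s)=-H(p^s,m^s)(m_1-m_2)+m^sH_p(p^s,m^s)\cdot(p_1-p_2).$$

Since $\mathcal G_z$ is monotone, $k$ is nondecreasing on $[0,1]$. Hence $k(1)-k(0)\ge k(1)-k(\tfrac12)>0$.

Therefore (21) gives $m_1=m_2=:m$. By weak continuity, $m_1(T)=m_2(T)$, so the terminal data $b$ agree.

On $\{m>0\}$, (21) now reads $(H_p(p_1,m)-H_p(p_2,m))\cdot(p_1-p_2)=0$. For a differentiable convex function, this forces the tangent planes at $p_1$ and $p_2$ to coincide. On $\{m=0\}$ we have $X_1=X_2=0$. Consequently, a.e. in $Q$,

$$X_1=X_2=:X,\qquad X\cdot Y_1=X\cdot Y_2=:e.\tag{22}$$

### The value function

**Lemma 8.** *Let $u_1,u_2$ be subsolutions with data $(a_1,b)$ and $(a_2,b)$. Let $\chi$ equal $1$, $\frac12$ or $0$ according as $u_1>u_2$, $u_1=u_2$ or $u_1<u_2$. Then $\hat u=\max(u_1,u_2)$ has gradient $\chi Du_1+(1-\chi)Du_2$. It satisfies (5), for test fields with $\varphi(0)=0$, with data $(\chi a_1+(1-\chi)a_2,\,b)$.*

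*Proof.* Write $\mathcal Lu=\operatorname{div}(ADu)-\operatorname{div}A\cdot Du$. Put

$$U_i=(u_i)_\delta,\qquad r_i=(a_i+\mathcal Lu_i)_\delta\in L^1(Q).$$

For $t>T$, extend these by $U_i=b_\delta$ and $r_i=0$.

Let $\eta\ge0$ be a bounded field on $Q$, extended by zero for $t<0$. Testing (5) with $h^{-1}\int_{t-h}^t\eta_\delta(s)\,ds$ gives

$$\int_Q\eta(t)\,\frac{U_i(t)-U_i(t+h)}h\le\int_Q\eta(t)\,\frac1h\int_t^{t+h}r_i(s)\,ds.$$

For $\lambda>0$, let

$$\Phi(s_1,s_2)=\tfrac12\Big(s_1+s_2+\sqrt{(s_1-s_2)^2+\lambda^2}\Big).$$

This function is smooth and convex, with $0\le\partial_i\Phi\le1$. Given $\varphi\in\mathcal T$ with $\varphi(0)=0$, take $\eta=\varphi\,\partial_i\Phi(U)$ and sum over $i$. By convexity,

$$\Phi(U(t))-\Phi(U(t+h))\le\sum_i\partial_i\Phi(U(t))\,\big(U_i(t)-U_i(t+h)\big).$$

Move the difference quotient onto $\varphi$ and let $h\to0$. We get

$$\int_Q\Phi(U)\,\partial_t\varphi-\int_\Sigma\Phi(b_\delta,b_\delta)\,\varphi(T)\le\int_Q\varphi\sum_i\partial_i\Phi(U)\,r_i .$$

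The commutator lemma [8, Lemma II.1] states that, for Lipschitz $A$ and $p\in L^1(\mathbb T^d)$, the function $\operatorname{div}((Ap)_\delta-Ap_\delta)$ tends to $0$ in $L^1$ and has norm at most $C\|p\|_{L^1}$. For our kernel, this also follows from the computation of $B_\varepsilon$ in Section 4. Hence

$$r_i=a_i+\mathcal LU_i+o(1)\quad\text{in }L^1(Q)\text{ as }\delta\to0.$$

Since $A\ge0$ and $\Phi$ is convex, $\sum_i\partial_i\Phi(U)\mathcal LU_i\le\mathcal L(\Phi(U))$. Integrate this term by parts in $x$. Then let $\delta\to0$, and finally $\lambda\to0$. In the last limit, $\nabla\Phi(u_1,u_2)\to(\chi,1-\chi)$ boundedly. ∎

Put $\hat Y=\chi Y_1+(1-\chi)Y_2$ and $E_T=\mathbb E\int b\,dm(T)$. By (22), $(X,\hat Y,e)\in\mathcal C_z$ and $X\cdot\hat Y=e$. By Lemmas 4 and 8, we may apply (12) to $\hat u$ with $\theta(t)=t$:

$$\limsup_{\varepsilon\to0}\int_Q\hat u\,m_\varepsilon\le\int_Qt\,e+TE_T.$$

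Apply (12) to $u_i$ with $\theta(t)=T-t$, and use (6):

$$\liminf_{\varepsilon\to0}\int_Qu_i\,m_\varepsilon\ge\int_Qt\,e+TE_T.$$

Since $\hat u\ge u_i$, Fatou's lemma gives $\int_Q(\hat u-u_i)\,m=0$ for $i=1,2$. Thus $u_1=u_2$ a.e. on $\{m>0\}$, and consequently $Du_1=Du_2$ a.e. on that set.

If $\mu=0<\alpha$, then $H(z,p,0)=\infty$ for $p\ne0$. So $Du_1=Du_2=0$ a.e. on $\{m=0\}$, and $u_1-u_2$ is independent of $x$. It vanishes on $\{m(t)>0\}$, which has positive measure. Hence $u_1=u_2$. This proves Theorem 1(b). ∎

## 7. Equilibrium property and vanishing viscosity

*Proof of Theorem 1(c).* Let $X'=(m',j')=(m',m'v')$ be an admissible flow, and let subscripts denote values at $z_1,z_2$. By (7) and (10),

$$m_1'a_2\le C\big(F(m_2)+e_1+e_2\big).$$

The bounds on $X'$ also give

$$(|j_1'|+\kappa m_1')|p_2|\le C(|j_1|+\kappa m_1)|p_2|+C|p_2|.$$

Lemma 4, used with a larger $N$, therefore shows that the flow $\frac12(X+X')$ and the field $Y$ satisfy (D). Condition (D$_T$) follows in the same way from the bound on $m'(T)$.

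Apply (12) with $\theta=1$ and subtract half of (6). We obtain

$$\int m_0\,du_0\le\int_QX'\cdot Y+\mathbb E\int b\,dm'(T).$$

Now $X'\cdot Y=m'(p\cdot v'-H)\le m'L(z,v',m)$. By (6), the left side is the cost of $(m,mH_p)$. ∎

*Proof of Theorem 1(d).* Let $\nu_n\downarrow0$, and take the solutions constructed in Section 5 for $A_n=A+\nu_nI$. They satisfy (P1)–(P3) with $m_0^n=m_0$, $q_n=0$ and no flux error. The pointwise bounds used in Step 3 extend to vacuum points by letting $m\downarrow0$.

Steps 3 and 4 therefore apply. They show that $(m_n)$ is relatively weakly compact in $L^1(Q)$, and that each limit point is the density of a weak solution for $A$. By (b), this density is unique. ∎

**Scope.** We do not treat the endpoint $(\gamma,\alpha,\mu)=(2,2,0)$, state-dependent volatility of the common noise, or bounded running couplings in the degenerate case. Under their own hypotheses, [1] also obtain existence without (4), and equality in the Hamilton–Jacobi equation when $\mu>0$. The results of [15] allow unbounded potentials.
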